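\documentclass{amsart}
\usepackage{amssymb,mathrsfs,tikz,hyperref}
\usetikzlibrary{automata,arrows}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Bounded automata and orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short proof of Bartholdi's theorem that the orbit relation of a bounded automatic action is effectively $\omega$-regular.

  The proof is a Myhill--Nerode argument on finite words, and makes no use of self-similarity, contraction or the nucleus. It does not use invertibility either: we show that the transitive closure of every relation accepted by a B\"uchi automaton of bounded activity is effectively $\omega$-regular.
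\end{abstract}
\maketitle

\section{Introduction}
Many actions $G\curvearrowright X$ can be described by writing the points of $X$ as infinite words, and giving for each generator of $G$ a finite automaton that reads a point together with its image. These are the \emph{automatic actions} of Bartholdi~\cite{bartholdi}. Such an automaton is \emph{bounded} if all but finitely many of its infinite runs end up in a part of the automaton that merely copies its input. Bounded automata describe the Grigorchuk group, the iterated monodromy groups of post-critically finite polynomials, and substitutional subshifts.

The example to keep in mind is addition of $1$ to a $2$-adic integer. The state $c$ holds a carry, the state $e$ copies, and the only infinite run that never reaches $e$ is the one turning $1^\omega$ into $0^\omega$:
\begin{equation}\label{eq:odometer}
  \begin{tikzpicture}[->,>=stealth',auto,baseline=0,initial text=,
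      every state/.style={inner sep=3pt,minimum size=0pt}]
    \node[state,initial above] (c) at (0,0) {$c$};
    \node[state] (e) at (3,0) {$e$};
    \path (c) edge[loop left] node {$(1,0)$} () edge node {$(0,1)$} (e)
          (e) edge[loop right] node {$(0,0),(1,1)$} ();
  \end{tikzpicture}
\end{equation}

The purpose of this note is to reprove the main result of~\cite{bartholdi}:
\begin{mainthm}[see Theorem~\ref{thm:orbits}]\label{main:orbits}
  The orbit relation of a bounded automatic action of a finitely generated inverse semigroup is effectively $\omega$-regular. If the action is topologically automatic, then so are the relations that compare orbits and their closures.
\end{mainthm}

Two points lie in the same orbit when they are joined by a chain of generators. We may therefore forget the semigroup, and keep only the union of the graphs of its generators. What we prove is:
\begin{mainthm}[see Theorem~\ref{thm:closure}]\label{main:closure}
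  The transitive closure of a relation accepted by a bounded B\"uchi automaton is effectively $\omega$-regular.
\end{mainthm}

Here is the idea. Cut all the words of a chain after their $n$th letter. A step of the chain can alter what lies beyond the cut only if it arrives at one of boundedly many \emph{active} prefixes. The other steps can only test what lies beyond the cut, and the order and repetition of tests do not matter. Thus a bounded amount of information about the first $n$ letters of two finite words suffices to decide, from their remaining letters, whether they are joined by a chain; so this relation is regular. On infinite words, there remain a common tail, which is tested once and for all, and boundedly many exceptional steps.

The only result we quote is the effective closure of $\omega$-regular languages under the usual operations. The argument also covers non-invertible transformations of bounded activity in the sense of~\cite{bgkp}. It cannot be extended to linear activity, see~\S\ref{ss:linear}.

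\subsection{Suum cuique}
Theorem~\ref{main:orbits} is due to Bartholdi. His proof introduces self-similar families of inverse semigroups, shows that the bounded ones are contracting, and describes their nucleus. It then builds an infinite automaton whose nodes carry graphs, makes it finite by shortening and compressing paths in these graphs, and uses contraction again to show that it accepts the right pairs. The idea of recording a pair of prefixes by a small graph with two distinguished vertices is his, and we keep it. The saving comes from asking less of that graph: it only has to determine a Myhill--Nerode class of finite words. We need neither a rule to update it nor an acceptance condition for it on infinite words, and no product of generators ever has to be shortened.

Bounded automata go back to Sidki~\cite{sidki}. Separating the steps that end in a trivial state from the others is an idea of Bondarenko and W\"achter~\cite{bw}, who follow the resulting ``$e$-orbits'' through a sequence of partitions of the post-critical set. Measuring activity by output words is due to Bartholdi, Godin, Klimann and Picantin~\cite{bgkp}. For Mealy automata of bounded activity in that sense, and in a wider one, D'Angeli, Rodaro and W\"achter~\cite{drw} prove that the words with infinite orbit form a deterministic B\"uchi language. The graphs $\Gamma_n$ below are essentially their orbital transducers, which they too reduce to data of bounded size.

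Finally, proving regularity by summarizing all excursions into a prefix in one finite table is the method of Shepherdson~\cite{shepherdson} for two-way automata, and rests on the Myhill--Nerode theorem~\cite{nerode}.

\section{Automata and actions}\label{ss:automata}
Let $\Sigma$ be a finite alphabet. We identify a pair of words of the same length, finite or infinite, with a word over $\Sigma\times\Sigma$; its second component is its \emph{output}. Relations are composed from left to right. For a relation $R$, we write $R^j$ for its $j$-fold composition, $R^+$ for its transitive closure, and $R^*$ for its reflexive and transitive closure. An \emph{$R$-chain} is a sequence $x_0,\dots,x_\ell$ with $(x_{i-1},x_i)\in R$ for all $i$.

A \emph{B\"uchi automaton} is a finite directed graph with labeled edges, some of whose vertices (\emph{states}) are declared \emph{initial}, and some \emph{recurrent}. A \emph{run} is a finite or infinite path that starts at an initial state. An infinite path is \emph{accepting} if it visits recurrent states infinitely often. The automaton \emph{accepts} the labels of its accepting runs, and the languages obtained in this way are called \emph{$\omega$-regular}. No determinism is assumed.

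\begin{thm}[B\"uchi~\cite{buchi}; see also~\cite{pp}]\label{thm:buchi}
  The $\omega$-regular languages are effectively closed under Boolean operations, under images and preimages by letter-to-letter maps, and under concatenation on the left with a regular language of finite words. Their emptiness is decidable.\qed
\end{thm}
In particular, equality of $\omega$-regular relations is decidable, and a relation defined from $\omega$-regular ones by a first-order formula (their composition, for instance) is effectively $\omega$-regular.

\subsection{Actions}
Let $G$ be a semigroup acting on the right on a set $X$ by partial maps. An \emph{encoding} of $X$ is a surjection $\pi\colon L\to X$, with $L\subseteq\Sigma^\omega$ an $\omega$-regular language, such that the relation $x\approx y\Leftrightarrow\pi(x)=\pi(y)$ is $\omega$-regular. For $g\in G$ put
\[\mathscr G_g=\{(x,y)\in L\times L\mid\pi(x)\cdot g=\pi(y)\}.\]
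An automaton \emph{represents} $g$ if it accepts a relation $R_g\subseteq L\times L$ whose composition with $\approx$ is $\mathscr G_g$. This covers both situations met in~\cite{bartholdi}: the automaton may accept $\mathscr G_g$ itself, or it may accept the graph of a lift of $g$ to $L$. For an action on the language $L$, take $X=L$ and $\pi$ the identity.

Generating sets are always semigroup generating sets. For a group or an inverse semigroup we therefore include the inverses of the generators, whose automata are obtained by exchanging input and output.

\subsection{Topology}
The action is \emph{topologically automatic} if $X$ is a topological space and $\pi$ is continuous. In that case we take $L$ to be closed, as in~\cite[\S3]{bartholdi}, and the compact space $X$ to be Hausdorff, so that the encoding determines the topology. Then $\pi$ is a closed map, and for all $Y\subseteq X$
\begin{equation}\label{eq:top}
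  \overline Y=\pi\big(\overline{\pi^{-1}(Y)}\big),
\end{equation}
the inner closure being taken in $L$. Indeed the right-hand side is closed and contains $Y$, and it lies in $\overline Y$ by continuity. We shall only use~\eqref{eq:top}, which also holds for $X=L$ when $L$ is not closed.

\section{Bounded automata}\label{ss:bounded}
Let $\mathscr A$ be a B\"uchi automaton over $\Sigma\times\Sigma$, with stateset $Q$. A state is \emph{trivial} if every edge that can be reached from it has a label of the form $(a,a)$. The set $T$ of trivial states is computable, and a path that enters $T$ stays there.

\begin{defn}
  An infinite run is \emph{singular} if it avoids $T$, and $\mathscr A$ is \emph{bounded} if it has finitely many singular runs.

  A finite word is \emph{active} if it is the output of a run that ends outside $T$, and $\mathscr A$ has \emph{bounded activity} if there is a constant $b$ such that at most $b$ words of each length are active.
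\end{defn}

In~\cite{bartholdi}, the role of $T$ is played by states from which only pairs $(z,z)$ are accepted. These belong to $T$ once we delete the states from which no accepting path starts, and this deletion changes no language and creates no run. So the bounded automata of~\cite{bartholdi} are covered by our definition.

\begin{lem}\label{lem:activity}
  A bounded automaton has bounded activity.
\end{lem}
\begin{proof}
  Say it has $N$ states, $d$ edges and $k$ singular runs. A run of length $n\ge N$ that ends outside $T$ avoids $T$, and its last $N$ edges contain a cycle. Going round that cycle forever, we obtain a singular run with the same first $n-N$ edges. Hence there are at most $kd^N$ such runs of length $n$.
\end{proof}

The heart of the matter is the following statement about finite words.
\begin{prop}\label{prop:finite}
  Let $\mathscr A$ have bounded activity. For $K\subseteq Q$, let $F_K$ be the relation on $\Sigma^*$ formed by the labels of the finite runs that end in $K$. Then its reflexive and transitive closure $F_K^*$ is effectively regular.
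\end{prop}
\begin{proof}
  Fix $u,v\in\Sigma^n$. We examine the \emph{section}
  \[F_K^*@(u,v)=\{(x,y)\mid(ux,vy)\in F_K^*\}.\]
  Let $P_q$ be the set of labels of finite paths from the state $q$ to $K$. Let $\Gamma_n$ be the graph on $\Sigma^n$ that has an edge $w\to w'$ labeled $q$ whenever some run labeled $(w,w')$ ends at $q$. Then $(wx,w'x')\in F_K$ if and only if $(x,x')\in P_q$ for the label $q$ of some edge $w\to w'$. Applying this to each step of a chain gives
  \begin{equation}\label{eq:walks}
    F_K^*@(u,v)=\bigcup P_{q_1}\cdots P_{q_\ell},
  \end{equation}
  the union being over the label sequences $q_1,\dots,q_\ell$ of walks from $u$ to $v$ in $\Gamma_n$. The empty walk, present if $u=v$, contributes the diagonal.

  \emph{Mark} the vertices $u$, $v$ and the active words of length $n$. Call \emph{leg} a non-empty walk whose extremities are marked and whose inner vertices are not. An edge with non-trivial label ends at an active word, so in a leg labeled $q_1,\dots,q_\ell$ the states $q_1,\dots,q_{\ell-1}$ are trivial. The relations $P_{q_1},\dots,P_{q_{\ell-1}}$ are then subsets of the diagonal, so they commute and are idempotent. Consequently $P_{q_1}\cdots P_{q_\ell}$ depends only on the \emph{type}
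  \[\tau=(\{q_1,\dots,q_{\ell-1}\},q_\ell)\in 2^Q\times Q\]
  of the leg; we denote this product by $P_\tau$.

  The \emph{summary} of $(u,v)$ is the graph on the marked vertices, with $u$ and $v$ distinguished as source and target, that has one edge $w\to w'$ labeled $\tau$ whenever a leg of type $\tau$ goes from $w$ to $w'$. The walks from $u$ to $v$ are exactly the concatenations of legs leading from $u$ to $v$. So~\eqref{eq:walks} says that $F_K^*@(u,v)$ is the union of the $P_{\tau_1}\cdots P_{\tau_m}$ over the walks from source to target in the summary. Therefore \emph{pairs with isomorphic summaries have the same section}, whatever their lengths. Since a summary has at most $b+2$ vertices, there are finitely many summaries up to isomorphism.

  It remains to carry out the Myhill--Nerode construction. The summary of a given pair is computable, by a search in the finite set $\Sigma^n\times2^Q$ (current vertex, labels met so far). Start a list with the pair of empty words. As long as some listed pair $(u,v)$ has a one-letter extension $(ua,va')$ whose summary is isomorphic to that of no listed pair, add this extension to the list. The process stops. Take the list as the stateset of a deterministic automaton, starting at the empty pair, in which the letter $(a,a')$ leads from $(u,v)$ to the listed pair with the same summary as $(ua,va')$. Make $(u,v)$ final if it lies in $F_K^*$, which is a reachability question in the finite set $\Sigma^{|u|}$. By induction on length, every pair leads to a state that has the same section as itself. A pair lies in $F_K^*$ precisely when its section contains the empty pair, so this automaton recognizes $F_K^*$.
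\end{proof}

\section{Orbits}\label{ss:orbits}
We now pass to infinite words.
\begin{thm}\label{thm:closure}
  Let $R\subseteq\Sigma^\omega\times\Sigma^\omega$ be accepted by a B\"uchi automaton of bounded activity. Then $R^*$ and $R^+$ are effectively $\omega$-regular.
\end{thm}
\begin{proof}
  Let $R_0\subseteq R$ consist of the labels of the accepting runs that enter $T$. For $K\subseteq T$, let $Z_K$ be the set of $z\in\Sigma^\omega$ such that, from every state of $K$, there starts an accepting path labeled $(z,z)$. It is an intersection of $\omega$-regular languages, with $Z_\emptyset=\Sigma^\omega$. We claim that
  \begin{equation}\label{eq:tails}
    R_0^*=\bigcup_{K\subseteq T}\{(uz,vz)\mid(u,v)\in F_K^*,\ z\in Z_K\}.
  \end{equation}
  On the one hand, appending $z\in Z_K$ to all the words of an $F_K$-chain produces an $R_0$-chain. On the other hand, given an $R_0$-chain $x_0,\dots,x_\ell$, choose for each of its steps an accepting run that enters $T$. For some $n$, all these runs are in $T$ after $n$ letters; let $K$ be the set of states they then occupy. We have $x_i=u_iz$ with $u_i\in\Sigma^n$ and a common tail $z\in Z_K$, and $u_0,\dots,u_\ell$ is an $F_K$-chain. This proves~\eqref{eq:tails}. By Proposition~\ref{prop:finite}, the relation $R_0^*$ is effectively $\omega$-regular, and so is $E=R_0^*\cup R$.

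  If $(x,y)\in R\setminus R_0$ then it labels a singular run, so all prefixes of $y$ are active. At most $b$ words $y$ have this property, since distinct infinite words have distinct long prefixes. A shortest $R$-chain between two words repeats no word, so at most $b$ of its steps lie outside $R_0$. Hence
  \[R^*=E^{2b+1}.\]
  To compute $R^*$ without knowing $b$, form $E\subseteq E^2\subseteq\cdots$ until two consecutive powers agree. Finally $R^+=RR^*$.
\end{proof}

Consider an action of $G$ on $X$ with encoding $\pi\colon L\to X$. For $x\in L$, write $O(x)=\pi(x)\cdot G$. The relations on $L$ studied in~\cite[\S4]{bartholdi} are
\begin{align*}
  \mathscr O_G(x,y)&\Leftrightarrow\pi(y)\in O(x), &
  \mathscr P_G(x,y)&\Leftrightarrow\overline{O(x)}=\overline{O(y)},\\
  \mathscr Q_G(x,y)&\Leftrightarrow O(x)\subseteq\overline{O(y)}, &
  \mathscr R_G(x,y)&\Leftrightarrow\pi(x)\in\overline{O(y)},\\
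  \mathscr S_G(x,y)&\Leftrightarrow O(x)\cap\overline{O(y)}\ne\emptyset, &
  \mathscr T_G(x,y)&\Leftrightarrow\overline{O(x)}\cap\overline{O(y)}\ne\emptyset.
\end{align*}

\begin{thm}\label{thm:orbits}
  Let $G$ be a semigroup, for example an inverse semigroup, acting on $X$ by partial maps. Assume that $G$ is generated by a finite set $S$ whose elements are represented by bounded automata, or more generally by automata of bounded activity. Then $\mathscr O_G$ is effectively $\omega$-regular.

  If the action is topologically automatic, then $\mathscr P_G,\mathscr Q_G,\mathscr R_G,\mathscr S_G,\mathscr T_G$ are effectively $\omega$-regular as well.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:activity}, the disjoint union of the given automata has bounded activity. It accepts $R=\bigcup_{s\in S}R_s$. For $s\in S$ and $g\in G$ we have $\mathscr G_{sg}=\mathscr G_s\mathscr G_g=R_s{\approx}\mathscr G_g=R_s\mathscr G_g$, whence $\mathscr G_{s_1\cdots s_\ell}=R_{s_1}\cdots R_{s_\ell}{\approx}$. Thus $\mathscr O_G$ is the composition of $R^+$ with $\approx$, and Theorem~\ref{thm:closure} applies.

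  The second claim follows, as in~\cite{bartholdi}, by first-order definability. Encode $n\in\mathbb N$ as $1^n0^\omega$; the ternary relation $x\equiv_nz$, meaning that $x$ and $z$ have the same first $n$ letters, is then $\omega$-regular. With $x',z$ ranging over $L$, and using~\eqref{eq:top} for the first line,
  \begin{align*}
    \mathscr R_G(x,y)&\Leftrightarrow\exists x':x'\approx x\wedge\forall n:\exists z:x'\equiv_nz\wedge\mathscr O_G(y,z),\\
    \mathscr P_G(x,y)&\Leftrightarrow\forall z:\mathscr R_G(z,x)\leftrightarrow\mathscr R_G(z,y),\\
    \mathscr Q_G(x,y)&\Leftrightarrow\forall z:\mathscr O_G(x,z)\rightarrow\mathscr R_G(z,y),\\
    \mathscr S_G(x,y)&\Leftrightarrow\exists z:\mathscr O_G(x,z)\wedge\mathscr R_G(z,y),\\
    \mathscr T_G(x,y)&\Leftrightarrow\exists z:\mathscr R_G(z,x)\wedge\mathscr R_G(z,y).\qedhere
  \end{align*}
\end{proof}

The topology of $X$ may instead be given, as in~\cite[\S2.2]{bartholdi}, by a basis of entourages $(\mathcal U_n)$ for which ``$(\pi(x),\pi(z))\in\mathcal U_n$'' is an $\omega$-regular relation in $x,z,n$. The same proof then applies, with the first formula replaced by $\forall n:\exists z:(\pi(x),\pi(z))\in\mathcal U_n\wedge\mathscr O_G(y,z)$.

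\section{Examples}
\subsection{The odometer}
Consider the automaton~\eqref{eq:odometer}, with both states recurrent. Here $T=\{e\}$, and the only active word of length $n$ is $0^n$. Read words of length $n$ as the integers $0,\dots,2^n-1$, least significant digit first. Then $\Gamma_n$ is a directed cycle, whose edges $i\to i+1$ are labeled $e$ and whose edge $2^n-1\to0$ is labeled $c$. Every summary is a directed cycle on the at most three vertices $0,u,v$.

The relation $F_{\{e\}}^*$ is the order $u\le v$, so $R_0^*$ consists of the pairs $(uz,vz)$ with $u\le v$. The single pair in $R\setminus R_0$ is $(1^\omega,0^\omega)$. To obtain $R^*$, we therefore add to $R_0^*$ all pairs $(u1^\omega,v0^\omega)$, that is, all pairs formed by a negative and a non-negative integer.

\subsection{Linear activity}\label{ss:linear}
The bound on the activity cannot be relaxed to a linear one. Let $g$ be the partial bijection of $\{0,1\}^\omega$ given by
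\[0^i10^j10^\omega\mapsto0^{i+1}10^j10^\omega\qquad(i\ge0,\ j\ge1).\]
Its graph consists of the words
\[(0,0)^i\,(1,0)(0,1)\,(0,0)^{j-1}\,(1,0)(0,1)\,(0,0)^\omega,\]
and is accepted by five states in a row, with a loop at the first, third and fifth. The last state is trivial, so an active word contains at most one $1$, and at most $n+1$ words of length $n$ are active.

For $j,k\ge1$, the pair
\[(1,0)(0,0)^j\,(1,0)(0,1)\,(0,0)^k(0,1)\,(0,0)^\omega\]
lies in the orbit relation of the inverse semigroup generated by $g$ if and only if $j=k$. If a B\"uchi automaton accepted this relation, then accepting runs for two different values of $j=k$ would be in the same state after their respective prefixes $(1,0)(0,0)^j$. Splicing them would give an accepting run with $j\ne k$. So this orbit relation is not $\omega$-regular.

\end{document}
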